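\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Criteria for the Maximal Displacement]{Sharp Criteria for the
Tail of the Maximal Displacement of a Critical Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the rightmost position ever occupied by a critical branching
random walk whose steps have mean zero and finite variance $\eta^{2}$, and
let $T(x)$ be the probability that a particle places a child more than $x$
to its right. When the offspring variance $\sigma^{2}$ is finite, we prove
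that $x^{2}P\{M>x\}$ has a finite limit if and only if $x^{4}T(x)$ has a
finite limit $\lambda$. The limit is then
$(3\eta^{2}+\sqrt{9\eta^{4}+2\sigma^{2}\lambda})/\sigma^{2}$, and a local
limit theorem holds. When the law of a step does not depend on the size of
the family, we allow every critical offspring distribution, and find the
exact condition under which $M$ has the extreme quantiles of branching
Brownian motion. For heavier steps we compare $P\{M>x\}$ with the solution
of a differential equation forced by $T$. If $\sigma^{2}<\infty$, the two
are asymptotically equal whenever $T(x)=o(x^{-8/3})$, however irregular $T$
may be, and the exponent $8/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The study of the range of a critical branching population goes back to
Sawyer and Fleischman \cite{sf}, who treated branching Brownian motion by
means of a differential equation. Suppose that particles diffuse with
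variance $\eta^{2}$ per unit time and are replaced, at rate $1$, by a random
number $N$ of children, where $EN=1$. The probability $\omega(x)$ that some
descendant of a particle at the origin passes the point $x>0$ satisfies
\begin{equation}\label{eq:sf}
 \frac{\eta^{2}}{2}\omega''=h(\omega),\quad\text{where}\quad
 h(s)=E(1-s)^{N}-1+s,
\end{equation}
with $\omega(0)=1$ and $\omega(\infty)=0$. Integration shows that $\omega$
is the inverse of the function
\begin{equation}\label{eq:R}
 R(s)=\frac{\eta}{2}\int_{s}^{1}\frac{dr}{\sqrt{\Psi(r)}},
 \quad\text{where}\quad \Psi(r)=\int_{0}^{r}h(t)\,dt .
\end{equation}
(We set $\omega(x)=1$ for $x<0$.) If $N$ has finite variance $\sigma^{2}>0$,
the maximal displacement $M$ therefore satisfies
\begin{equation}\label{eq:ls}
 P\{M>x\}\sim\frac{6\eta^{2}}{\sigma^{2}x^{2}}\quad\text{as}\;\;x\to\infty .
\end{equation}
Lalley and Shao \cite{ls} proved \eqref{eq:ls} for driftless branching random
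walks on the integers, assuming three moments for $N$ and $4+\eps$ moments
for the steps. Later work, reviewed below, has weakened these assumptions
considerably.

The purpose of this paper is to determine exactly when equation
\eqref{eq:sf} predicts the tail of $M$ for a branching random walk, and what
takes its place when it does not. We consider a process on $\R$ started by
one particle at $0$. A particle at $x$ is replaced in the next generation by
children at $x+X_{1},\dotsc,x+X_{N}$, and different particles use independent
copies of $(N;X_{1},\dotsc,X_{N})$. Write $p_{n}=P\{N=n\}$. We always assume
that
\begin{enumerate}
\item[(A)] $EN=1$ and $p_{1}<1$;
\item[(B)] the \emph{step distribution} $F=E\sum_{i\le N}\delta_{X_{i}}$ has
mean $0$ and variance $\eta^{2}\in(0,\infty)$.
\end{enumerate}
Let $M$ be the largest position of any particle, the initial one included.
Denote by $X$ a random variable with law $F$, by $\G$ the closed subgroup of
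$\R$ generated by the support of $F$, and by $\sigma^{2}\in(0,\infty]$ the
variance of $N$. Put
\[
 \Fb(x)=P\{X>x\}\quad\text{and}\quad T(x)=P\{X_{i}>x\text{ for some }i\le N\}.
\]

\begin{remark}
Call the branching random walk \emph{decoupled} if, conditionally on $N$,
each of $X_{1},\dotsc,X_{N}$ has law $F$. Siblings may still depend on one
another in any way. For a decoupled walk,
\begin{equation}\label{eq:TF}
 (1-p_{0})\Fb\le T\le\Fb .
\end{equation}
The model of \cite{ls}, in which siblings share one step, is decoupled and
has $T=(1-p_{0})\Fb$. The model with i.i.d.\ steps is decoupled and has
$T=(1+o(1))\Fb$. The distinction has no effect on \eqref{eq:ls}, but it does
affect the constant in the following theorem.
\end{remark}

\begin{thm}\label{thm:main}
Assume that $\sigma^{2}<\infty$. Then $x^{2}P\{M>x\}$ has a finite limit as
$x\to\infty$ if and only if $x^{4}T(x)$ has a finite limit $\lambda$. In this
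case
\begin{equation}\label{eq:main}
 P\{M>x\}\sim\frac{C_{\lambda}}{x^{2}},\quad\text{where}\quad
 C_{\lambda}=\frac{3\eta^{2}+\sqrt{9\eta^{4}+2\sigma^{2}\lambda}}{\sigma^{2}},
\end{equation}
and for every positive $y\in\G$,
\begin{equation}\label{eq:local}
 P\{x<M\le x+y\}\sim\frac{2C_{\lambda}\,y}{x^{3}} .
\end{equation}
In particular, \eqref{eq:ls} holds if and only if $T(x)=o(x^{-4})$.
\end{thm}

The proof is in section~\ref{sec:main}, where the corresponding statements
for stable branching are obtained at the same time
(Proposition~\ref{prop:rv}). If the process starts with $n$ particles at the
origin, its maximal displacement $M^{n}$ has distribution function
$P\{M\le x\}^{n}$, and so Theorem~\ref{thm:main} has the following
consequence.

\begin{cor}
If $\sigma^{2}<\infty$, then $M^{n}/\sqrt{n}$ converges in law to a finite
random variable if and only if $x^{4}T(x)$ has a finite limit $\lambda$. The
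limiting distribution function is $\exp\{-C_{\lambda}/x^{2}\}$, for $x>0$.
\end{cor}

The closest earlier result is due to Leh\'ericy \cite{leh}. He proved, with
arbitrary dependence within families, that $\sigma^{2}<\infty$ and
$T(x)=o(x^{-4})$ imply \eqref{eq:ls}, and also \eqref{eq:local} when the
steps are integers with span $1$. Thus the case $\lambda=0$ of
\eqref{eq:main} is his; see also Zhang \cite{zhang}. For offspring
distributions attracted to a stable law of index $\alpha\in(1,2]$ and
sufficiently light steps, the tail of $M$ was found in increasing generality
by Hou, Jiang, Ren and Song \cite{hjrs} (in continuous time), Zhang
\cite{zhang}, and Aurillard and Mourichoux \cite{am}. Hou and Zhu \cite{hz}
treat higher dimensions. At the other extreme, Maillard \cite{maillard}
showed that for regularly varying steps with index below the critical one,
$M$ has the same tail as the largest step; Profeta \cite{profeta} has related
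results for branching L\'evy processes.

The need for some condition like $T(x)=o(x^{-4})$ is discussed in \cite{ls}
and \cite{leh}. For trees conditioned on their size, Janson and Marckert
\cite{jm} proved that its two-sided form is necessary and sufficient for
convergence to the Brownian snake, and that snakes with jumps appear for
heavier tails; see \cite{marzouk} and \cite{adgm} for extensions. To our
knowledge, the constant $C_{\lambda}$ for $\lambda>0$, the converse assertion
of Theorem~\ref{thm:main}, and the non-lattice local theorem are new.

The results just cited all require $N$ to have finite variance or to lie in a
stable domain of attraction. Our second theorem assumes nothing about $N$
beyond (A). It takes a simpler form under the condition
\begin{equation}\label{eq:index}
 \liminf_{s\to0}\frac{h(Ks)}{h(s)}>K\quad\text{for some}\;\;K>1,
\end{equation}
which holds if $\sigma^{2}<\infty$ or if $h$ is regularly varying at $0$ with
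index $\alpha>1$, but which does not require regular variation.

\begin{thm}\label{thm:arbitrary}
For every decoupled branching random walk, the relation
\begin{equation}\label{eq:quantile}
 R(P\{M>x\})\sim x\quad\text{as}\;\;x\to\infty
\end{equation}
holds if and only if
\begin{equation}\label{eq:light}
 \Fb(x)=o\bigl(h(\omega(\theta x))\bigr)\quad\text{for every}\;\;\theta\in(0,1).
\end{equation}
Under \eqref{eq:index}, this says that $P\{M>x\}\sim\omega(x)$ if and only if
$\Fb(x)=o(\omega(x)/x^{2})$.
\end{thm}

This is proved in section~\ref{sec:arbitrary}. As an example, suppose that
$P\{N>n\}\sim1/(n\log^{3}n)$. Then $R(s)\sim\frac{\eta}{2}\log^{2}(1/s)$, and
so $\log P\{M>x\}\sim-\sqrt{2x/\eta}$ if and only if
$\Fb(x)\le\exp\{-(1+o(1))\sqrt{2x/\eta}\}$.

When \eqref{eq:light} fails and $T$ is not regularly varying, none of the
formulas above applies. We will show that the remedy is to add a forcing term
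to \eqref{eq:sf}. Fix $x_{0}\ge0$ with $T(x_{0})\le p_{0}$, and let
$U:\R\to[0,1]$ be the continuous function that equals $1$ on
$(-\infty,x_{0}]$ and solves
\begin{equation}\label{eq:forced}
 \frac{\eta^{2}}{2}U''=h(U)-T\quad\text{on}\;\;(x_{0},\infty).
\end{equation}
It exists, is unique and positive, and decreases to $0$
(Lemma~\ref{lem:U}). For large $x$ let
\[
 d(x)=\sup\{y:U(x-y)\le2U(x)\}.
\]
Say that a positive non-increasing function $g$ is \emph{doubling} if
$g(x)=O(g(2x))$ as $x\to\infty$.

\begin{thm}\label{thm:forced}
Assume that the branching random walk is decoupled.
\begin{enumerate}
\item[(a)] If $T+h(\omega)$ is doubling, then $P\{M>x\}\sim U(x)$.
\item[(b)] If \eqref{eq:index} holds, then $P\{M>x\}\sim U(x)$ if and only if
\begin{equation}\label{eq:twojump}
 E\bigl[U(x-X);\,d(x)<X\le x-d(x)\bigr]=o\bigl(h(U(x))\bigr).
\end{equation}
\end{enumerate}
\end{thm}

Criterion \eqref{eq:twojump} follows from a tail bound alone, and one much
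weaker than \eqref{eq:light}.

\begin{cor}\label{cor:83}
Assume that the walk is decoupled and that $h(s)/s^{\alpha}$ is bounded away
from $0$ and $\infty$, where $1<\alpha\le2$. Let
$q=2\alpha^{2}/(\alpha^{2}-1)$, so that $q=8/3$ when $\sigma^{2}<\infty$. If
$\Fb(x)=o(x^{-q})$, then $P\{M>x\}\sim U(x)$. For each such offspring
distribution, the conclusion fails for some integer-valued step distribution
with $\Fb(x)=O(x^{-q})$.
\end{cor}

Thus, in the model of \cite{ls}, a finite offspring variance and
$E(X^{+})^{8/3}<\infty$ suffice for an asymptotic formula.
Theorem~\ref{thm:forced} and Corollary~\ref{cor:83} are proved in
section~\ref{sec:forced}. When \eqref{eq:twojump} fails we do not obtain an
asymptotic equivalent for $P\{M>x\}$.

From \cite{ls} we take the idea of rescaling the tail of $M$ around a distant
point, on a length scale set by its value there, and passing to subsequential
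limits. In place of the Feynman--Kac formula and overshoot estimates of
\cite{ls}, we truncate the tail function and convolve it with a kernel that
turns the generator of the random walk exactly into a second derivative. This
uses only the variance of the steps, and it separates out the effect of long
jumps as a monotone forcing term. The kernel is classical: it is the
difference of the potentials of $F$ and $\delta_{0}$ (cf.\ \cite{cw}).
Rescaling at near-extremal points is a standard device for elliptic
equations, and our use of the Choquet--Deny theorem imitates Feller's proof
of the renewal theorem (\cite{feller}, ch.~XI).

The following heuristic, which is not used in the proofs, explains the
exponent $8/3$. If each vertex of a critical tree with $\sigma^{2}<\infty$ is
marked with small probability $\eps$, then the tree contains a mark with
probability of order $\eps^{1/2}$. Suppose that the only long steps have
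length $y$ and probability $\eps$. One such step occurs with probability
about $\eps^{1/2}$, and two occur along one line of descent with probability
about $(\eps\cdot\eps^{1/2})^{1/2}=\eps^{3/4}$. Equation \eqref{eq:forced}
does not account for the second event. As a way of reaching $3y/2$, this
event competes with diffusion, which costs $y^{-2}$, as soon as $\eps$
reaches $y^{-8/3}$.

\section{The Critical Tail: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A Smoothed Convolution Equation}

From now on we assume (A), (B), and that either $\sigma^{2}<\infty$ or the
walk is decoupled. Our assertions do not depend on the unit of length, so we
take $\eta^{2}=2$. The letters $c,C$ denote positive constants that may
change from line to line, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.
Relations involving a second derivative hold almost everywhere, for functions
whose first derivative is locally Lipschitz. We often use the bound
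$\Fb(y)=o(y^{-2})$, which follows from (B).

The function $h$ is convex, and
\[
 H(s):=\frac{h(s)}{s}=\sum_{j\ge1}P\{N>j\}\bigl(1-(1-s)^{j}\bigr)
\]
is strictly increasing and concave, with $H(0)=0$ and $H(1)=p_{0}>0$. Hence
\begin{equation}\label{eq:hscale}
 rh(s)\le h(rs)\le r^{2}h(s)\quad\text{for}\;\;1\le r\le1/s,
\end{equation}
and $sh'(s)\le2h(s)$. The length scale attached to the level $s$ is
\[
 \ell(s)=H(s)^{-1/2},\quad\text{so that}\quad h(s)=s/\ell(s)^{2}.
\]
It tends to $\infty$ as $s\to0$. The function
$2\Psi(s)/s^{2}=2\int_{0}^{1}tH(st)\,dt$ is increasing and lies between
$\frac23H(s)$ and $H(s)$. Therefore $\log\omega$ is convex on $[0,\infty)$,
and
\begin{equation}\label{eq:Rprime}
 \frac{\ell(s)}{s}\le-R'(s)\le\frac{2\ell(s)}{s}.
\end{equation}
Since $\ell(2s)\ge\ell(s)/\sqrt2$, it follows that
\begin{equation}\label{eq:Rell}
 R(s)\ge R(s)-R(2s)\ge\ell(s)/3\quad\text{for}\;\;s\le1/2 .
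\end{equation}

Let $u(x)=P\{M>x\}$. This function is positive and non-increasing, equals $1$
for $x<0$, and tends to $0$ because the process dies out. The branching
property gives
\begin{equation}\label{eq:conv}
 1-u(x)=E\prod_{i\le N}\bigl(1-u(x-X_{i})\bigr)\quad\text{for}\;\;x\ge0 .
\end{equation}
Define
\[
 k(y)=\tfrac12\bigl(E|X-y|-|y|\bigr).
\]
Then $k(y)=E(X-y)^{+}$ for $y\ge0$ and $k(y)=E(y-X)^{+}$ for $y\le0$. So $k$
is continuous, nonnegative and monotone on each half-line, with $k(0)>0$ and
$\int k=\eta^{2}/2=1$. In the sense of distributions $k''=F-\delta_{0}$, and
thus for every bounded measurable $g$,
\begin{equation}\label{eq:kernel}
 (k*g)''=F*g-g .
\end{equation}

For $0<s<1$ put $u_{s}=\min(u,s)$ and $w_{s}=k*u_{s}$. Given $x$, let
\[
 a_{i}=u_{s}(x-X_{i}),\qquad b_{i}=\frac{(u(x-X_{i})-s)^{+}}{1-s},
\]
so that $1-u(x-X_{i})=(1-a_{i})(1-b_{i})$, and let
\[
 A=1-\prod_{i\le N}(1-a_{i}),\qquad B=1-\prod_{i\le N}(1-b_{i}),\qquad
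 S_{s}(x)=EB .
\]
The function $S_{s}$ measures the effect of jumps into the region where
$u>s$. Since $B\le\min(1,\sum b_{i})$ and $b_{i}\le u(x-X_{i})$, for every
$z\le\infty$ we have
\begin{equation}\label{eq:Sbound}
 S_{s}(x)\le T(z)+E\bigl[u(x-X);\,y<X\le z\bigr]
 \quad\text{whenever}\;\;u(x-y)\le s .
\end{equation}

\begin{prop}\label{prop:smooth}
With $V=u$ and $V_{s}=\min(V,s)$, the following hold.
\begin{enumerate}
\item[(P1)] $V_{s}(x)-V_{s}(x+y)\le C(1+y)s/\ell(s)$ for all $s$, all $x$, and
all $y\ge0$.
\item[(P2)] $0\le w_{s}\le s$, and $\sup|w_{s}-V_{s}|=o(s)$ as $s\to0$.
\item[(P3)] Uniformly on the half-line $\{V<s\}$, as $s\to0$,
\[
 w_{s}''=h(V)-S_{s}+o\bigl(h(s)+S_{s}\bigr).
\]
\item[(P4)] $S_{s}$ is non-increasing and $S_{s}\ge T$. If $V(x-y)\le s$ then
$S_{s}(x)\le T(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $b_{i}$ is non-increasing in $x$ and equals $1$ when $X_{i}>x$. Together
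with \eqref{eq:Sbound} for $z=y$, this gives (P4).

Let $\Phi(a)=\sum_{i}a_{i}-1+\prod_{i}(1-a_{i})$. Then
$E\Phi(r,\dotsc,r)=h(r)$, and on $[0,s]^{N}$,
\begin{equation}\label{eq:dPhi}
 0\le\partial\Phi/\partial a_{i}\le1-(1-s)^{N-1}.
\end{equation}
By \eqref{eq:kernel}, $w_{s}''(x)=E\sum_{i}a_{i}-u_{s}(x)$. This is at most
$0$ where $u(x)\ge s$. Where $u(x)<s$, equation \eqref{eq:conv} reads
$u(x)=E[A+(1-A)B]$, so
\begin{equation}\label{eq:exact}
 w_{s}''(x)=E\Phi(a)-E[(1-A)B].
\end{equation}
In both cases $w_{s}''\le h(s)$. With $\ell=\ell(s)$, Taylor's formula now
gives
\[
 0\le w_{s}(x+\ell)\le s+\ell w_{s}'(x)+s/2,
\]
whence $-w_{s}'\le3s/(2\ell)$. But $-w_{s}'=k*\mu_{s}$, where $\mu_{s}$ is the
positive measure $-du_{s}$, and $k$ is bounded below near $0$. So $\mu_{s}$
gives mass at most $Cs/\ell$ to every interval of length $1$. This proves
(P1). Consequently,
\[
 |u_{s}(x-y)-u_{s}(x)|\le s\,e_{s}(y),\quad\text{where}\quad
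 e_{s}(y)=\min\{1,C(1+|y|)/\ell(s)\}.
\]
As $s\to0$ the functions $e_{s}$ tend to $0$ boundedly and pointwise, and
(P2) follows.

For (P3) we estimate the two terms of \eqref{eq:exact}. By \eqref{eq:dPhi},
\[
 |E\Phi(a)-h(u(x))|\le
 sE\Bigl[\bigl(1-(1-s)^{N-1}\bigr)\sum_{i\le N}e_{s}(X_{i})\Bigr].
\]
If $\sigma^{2}<\infty$, the right side is at most
$s^{2}E[N\sum_{i}e_{s}(X_{i})]$, which is $o(s^{2})=o(h(s))$ by dominated
convergence. If the walk is decoupled, it equals
$sh'(s)Ee_{s}(X)=o(h(s))$. Next, since $A\le\min(1,Ns)$, for each $\eps>0$,
\[
 E[AB]\le\eps S_{s}(x)+E[B;\,N>\eps/s].
\]
If $\sigma^{2}<\infty$, the last term is at most $P\{N>\eps/s\}=o(s^{2})$. If
the walk is decoupled, it is at most $\bar b\,E[N;N>\eps/s]$, where
$\bar b=E[b_{1}\mid N\ge1]$; and $B\ge b_{1}$ shows that
$S_{s}(x)\ge(1-p_{0})\bar b$. In either case $E[AB]=o(h(s)+S_{s}(x))$,
uniformly in $x$.
\end{proof}

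\subsection{A Priori Bounds}

Call a non-increasing function $V:\R\to(0,1]$ \emph{admissible} if it equals
$1$ on $(-\infty,0)$, tends to $0$ at $\infty$, and satisfies (P1)--(P4) for
some functions $w_{s}$ and $S_{s}$. Thus $u$ is admissible, and we will see in
section~\ref{sec:forced} that $U$ is too. The next two lemmas rest on an
elementary fact, proved by taking a second difference: if $0\le w\le b$ on an
interval of length $L$, and if $w''\ge m$ throughout the interval or
$w''\le-m$ throughout, then
\begin{equation}\label{eq:second}
 m\le8b/L^{2}.
\end{equation}

\begin{lem}\label{lem:apriori}
Let $V$ be admissible. For every sufficiently small $\kappa>0$ there is a
constant $C$ such that for all large $x$, with $s=V(x)$ and $\ell=\ell(s)$,
\[
 V(x-2\kappa\ell)<2s,\qquad 2\kappa\ell\le x,\qquad
 T(x)\le T(x-\kappa\ell)\le S_{2s}(x-\kappa\ell)\le Ch(s).
\]
\end{lem}

\begin{proof}
By (P1) at level $2s$, we have
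$V_{2s}(x-2\kappa\ell)-s\le C(\ell^{-1}+2\kappa)s$, with $C$ independent of
$\kappa$. This is less than $s$ for small $\kappa$ and large $x$, which gives
the first bound. The second follows because $V=1$ on $(-\infty,0)$. On the
interval $[x-2\kappa\ell,x-\kappa\ell]$, properties (P3) and (P4) give
$w_{2s}''\le2h(2s)-\frac12S_{2s}(x-\kappa\ell)$. Now apply \eqref{eq:second}
and \eqref{eq:hscale}.
\end{proof}

We fix such a $\kappa\le1/4$, the same for all admissible functions under
discussion. The next lemma says that $V$ cannot stay near one level for much
longer than $\ell$ without being forced.

\begin{lem}\label{lem:plateau}
Let $V$ be admissible, $x_{n}\to\infty$ and $s_{n}=V(x_{n})$. Suppose that
$d_{n}/\ell(s_{n})\to\infty$ and that $V(x_{n}-d_{n})<Ds_{n}$ for a constant
$D$. Then $S_{Ds_{n}}(x_{n}-d_{n})/h(s_{n})$ does not tend to $0$.
\end{lem}

\begin{proof}
Otherwise (P3) and (P4) would give $w_{Ds_{n}}''\ge h(s_{n})/2$ on
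$[x_{n}-d_{n},x_{n}]$ for large $n$. By \eqref{eq:second} this implies
$d_{n}^{2}\le16D\ell(s_{n})^{2}$, a contradiction.
\end{proof}

\subsection{Scaling Limits}

Given a function $V$ and a sequence $x_{n}\to\infty$, write $s_{n}=V(x_{n})$
and $\ell_{n}=\ell(s_{n})$. We consider the limits
\begin{equation}\label{eq:limits}
\begin{aligned}
 h_{*}(r)&=\lim\frac{h(rs_{n})}{h(s_{n})}, &
 \phi(t)&=\lim\frac{V(x_{n}+t\ell_{n})}{s_{n}},\\
 \gamma(t)&=\lim\frac{T(x_{n}+t\ell_{n})}{h(s_{n})},\qquad &
 \Gamma(t)&=\lim\frac{S_{2s_{n}}(x_{n}+t\ell_{n})}{h(s_{n})}.
\end{aligned}
\end{equation}
The first two are understood to be locally uniform, and the last two
pointwise.

\begin{prop}\label{prop:scaling}
Let $V$ be admissible. Every sequence $x_{n}\to\infty$ has a subsequence along
which the limits \eqref{eq:limits} exist for $r\ge0$ and $t>-\kappa$, and have
the following properties.
\begin{enumerate}
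\item[(a)] The function $h_{*}$ is convex and satisfies \eqref{eq:hscale} for
all $r\ge1$ and $s>0$, with $h_{*}(1)=1$. The functions
$0\le\gamma\le\Gamma$ are bounded and non-increasing, and
\begin{equation}\label{eq:limitode}
 \phi''=h_{*}(\phi)-\Gamma .
\end{equation}
\item[(b)] The functions $\psi_{n}(t)=w_{2s_{n}}(x_{n}+t\ell_{n})/s_{n}$
satisfy $\psi_{n}'\to\phi'$ locally uniformly.
\item[(c)] The limit
\[
 \chi(t)=\lim\frac{R(V(x_{n}+t\ell_{n}))-R(s_{n})}{\ell_{n}}
\]
exists locally uniformly, and $0\le\chi'\le1$. For $t_{0}\ge-\kappa$, we have
$\chi'=1$ on $(t_{0},\infty)$ if and only if $\Gamma=0$ on $(t_{0},\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
The ratios defining $h_{*}$ are increasing, convex and bounded by
$\max(r,r^{2})$, hence locally equi-Lipschitz. Those defining $\gamma$ and
$\Gamma$ are monotone, and bounded by Lemma~\ref{lem:apriori}, so Helly's
theorem applies. For $t>-\kappa$ we have $V(x_{n}+t\ell_{n})<2s_{n}$, so by
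(P3),
\[
 \psi_{n}''(t)=
 \frac{h(V(x_{n}+t\ell_{n}))-S_{2s_{n}}(x_{n}+t\ell_{n})}{h(s_{n})}+o(1)
\]
uniformly. Thus $\psi_{n}$ and $\psi_{n}''$ are uniformly bounded, and along a
subsequence $\psi_{n}$ and $\psi_{n}'$ converge locally uniformly. By (P2),
$\psi_{n}(t)-V(x_{n}+t\ell_{n})/s_{n}\to0$ uniformly. This proves (a) and (b).

Let $\Psi_{*}(r)=\int_{0}^{r}h_{*}$ and
$\mathcal{E}=(\phi')^{2}-2\Psi_{*}(\phi)$. Then
$\mathcal{E}'=-2\phi'\Gamma\ge0$. Since $\phi$ is monotone and bounded and
$\phi'$ is Lipschitz, $\phi'(\infty)=0$. Hence
$\mathcal{E}\le\mathcal{E}(\infty)=-2\Psi_{*}(\phi(\infty))\le0$. For $t\ge0$
this gives $|\phi'|\le\phi$, because $h_{*}(r)\le r$ on $[0,1]$; so $\phi$ is
positive. A change of variable in \eqref{eq:R} now shows that
\[
 \chi(t)=\int_{\phi(t)}^{1}\frac{dr}{\sqrt{2\Psi_{*}(r)}} .
\]
Therefore $0\le\chi'\le1$, with $\chi'=1$ exactly where $\mathcal{E}=0$. If
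$\Gamma=0$ on $(t_{0},\infty)$, then \eqref{eq:limitode} forces
$\phi(\infty)=0$, and so $\mathcal{E}=0$ on this interval. Conversely, if
$\mathcal{E}=0$ on $(t_{0},\infty)$, then $\phi'<0$ there, so $\Gamma$
vanishes almost everywhere on the interval, and by monotonicity everywhere.
\end{proof}

\begin{cor}\label{cor:lower}
If $V$ is admissible, then $\limsup_{x\to\infty}R(V(x))/x\le1$.
\end{cor}

\begin{proof}
Fix $\eps>0$. By Proposition~\ref{prop:scaling}(c) there is a $z_{0}>0$ such
that
\[
 R(V(x+t\ell))-R(V(x))\le(t+\eps)\ell,\quad\text{where}\;\;\ell=\ell(V(x)),
\]
for all $x\ge z_{0}$ and $0\le t\le1$. Sum this along the sequence
$z_{j+1}=z_{j}+\ell(V(z_{j}))$, which tends to $\infty$, and use
$\ell(V(z_{j}))\le z_{j}/(2\kappa)$ for the last, incomplete step. The result
is $R(V(x))\le R(V(z_{0}))+(1+\eps+\eps/(2\kappa))x$ for $x\ge z_{0}$.
\end{proof}

Suppose that $V$ and $G$ are positive and non-increasing and that $V/G$ is
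unbounded on $[0,\infty)$. By nearly maximizing $V/G$ over $[0,n]$ we find
points $x_{n}\to\infty$ such that
\begin{equation}\label{eq:record}
 \rho_{n}:=V(x_{n})/G(x_{n})\to\infty\quad\text{and}\quad
 V\le2\rho_{n}G\;\;\text{on}\;\;[0,x_{n}].
\end{equation}

\begin{prop}\label{prop:order}
Let $V$ be admissible. If $G:[0,\infty)\to(0,1]$ is doubling, $\omega=O(G)$
and $T=O(h(G))$, then $V=O(G)$. If $T+h(\omega)$ is doubling, then
$h(V)\asymp T+h(\omega)$, and so $V$ is doubling.
\end{prop}

\begin{proof}
Suppose that $V/G$ is unbounded, and choose $x_{n}$ as in \eqref{eq:record}.
Since $G$ is doubling, $V(x_{n}/4)<Ds_{n}$ for some constant $D$. For each
fixed $K$ we have $\omega(x_{n}/K)=O(G(x_{n}))=o(s_{n})$, so eventually
$R(s_{n})\le x_{n}/K$. By \eqref{eq:Rell}, $\ell_{n}=o(x_{n})$. Finally, by
(P4) and \eqref{eq:hscale},
\[
 S_{Ds_{n}}(x_{n}/2)\le T(x_{n}/4)=O\bigl(h(G(x_{n}))\bigr)
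 =O\bigl(h(s_{n})/\rho_{n}\bigr).
\]
This contradicts Lemma~\ref{lem:plateau} with $d_{n}=x_{n}/2$.

For the second assertion, define $G$ by
$h(G)=\max\{h(\omega),\min(T,p_{0})\}$. It is doubling by \eqref{eq:hscale},
so $V=O(G)$. In the other direction, for large $x$ we have
$V(x)\ge\omega(2x)$ by Corollary~\ref{cor:lower} and $h(V(x))\ge cT(x)$ by
Lemma~\ref{lem:apriori}. Hence $V(x)\ge cG(2x)$, and $G=O(V)$.
\end{proof}

\subsection{Asymptotic Solutions}

Call a non-increasing function $V:\R\to(0,1]$ with $V(\infty)=0$ an
\emph{asymptotic solution} if, for some $c>0$, every sequence
$x_{n}\to\infty$ has a subsequence along which the limits $h_{*},\phi,\gamma$
in \eqref{eq:limits} exist for $r\ge0$ and $t>-c$, and satisfy
\begin{equation}\label{eq:asol}
 \phi''=h_{*}(\phi)-\gamma .
\end{equation}
An admissible function is an asymptotic solution if $\Gamma=\gamma$ almost
everywhere in each of its scaling limits.

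\begin{prop}\label{prop:unique}
Assume that \eqref{eq:index} holds or that $u$ is doubling. If $V_{1}$ and
$V_{2}$ are asymptotic solutions and $V_{1}\asymp V_{2}\asymp u$, then
$V_{1}\sim V_{2}$.
\end{prop}

\begin{proof}
By symmetry it is enough to rule out $L:=\limsup V_{1}/V_{2}\in(1,\infty)$.
Choose $x_{n}\to\infty$ along which $V_{1}/V_{2}\to L$ and both functions have
scaling limits. Let $s_{n},\ell_{n},h_{*},\gamma$ be those of $V_{2}$, and put
$\phi_{j}(t)=\lim V_{j}(x_{n}+t\ell_{n})/s_{n}$. Because
$V_{1}(x_{n})/s_{n}\to L$ and
$\ell(V_{1}(x_{n}))/\ell_{n}\to(L/h_{*}(L))^{1/2}$, a linear change of
variables shows that $\phi_{1}$ exists on an interval $(-c,\infty)$ and
satisfies the same equation \eqref{eq:asol} as $\phi_{2}$.

The function $Z=L\phi_{2}-\phi_{1}$ is nonnegative by the definition of $L$,
and $Z(0)=0$; hence $Z'(0)=0$. Moreover,
\[
 Z''=\bigl[h_{*}(L\phi_{2})-h_{*}(\phi_{1})\bigr]
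 -\bigl[h_{*}(L\phi_{2})-Lh_{*}(\phi_{2})\bigr]-(L-1)\gamma .
\]
On $[0,\infty)$ the first bracket is at most $CZ$, while the second bracket
and $\gamma$ are nonnegative. Gronwall's inequality gives $Z=0$ on
$[0,\infty)$, and so the second bracket and $\gamma$ vanish on $(0,\infty)$.
Then $\phi_{2}''=h_{*}(\phi_{2})$ there, and $\phi_{2}$ decreases from $1$ to
$0$. It follows that $h_{*}(Lr)=Lh_{*}(r)$ for all $r\in(0,1]$. As
$h_{*}(r)/r$ is monotone, $h_{*}(r)=r$ on $[0,1]$.

This is impossible under \eqref{eq:index}, which gives $h_{*}(1/K)<1/K$. It
also implies that $\phi_{2}(t)=e^{-t}$ for $t\ge0$. But if $u$ is doubling,
then so is $V_{2}$, and $\ell_{n}=O(x_{n})$ by Lemma~\ref{lem:apriori}. Thus
$\phi_{2}(t)\ge c(1+t)^{-C}$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove a more general statement, which includes decoupled walks with stable
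branching.

\begin{prop}\label{prop:rv}
Suppose that $h$ is regularly varying at $0$ with index $\alpha\in(1,2]$, and
let $\beta=2/(\alpha-1)$. Then $u/\omega$ has a finite limit $\xi$ if and only
if $T/h(\omega)$ has a finite limit $\zeta$. In this case $\xi\ge1$ and
$\xi^{\alpha}-\xi=\zeta$, and for every positive $y\in\G$,
\[
 P\{x<M\le x+y\}\sim\beta y\,u(x)/x .
\]
\end{prop}

\begin{proof}
Karamata's theorem on integrals of regularly varying functions (\cite{bgt},
ch.~1) gives $\Psi(s)\sim sh(s)/(\alpha+1)$ and
$R(s)\sim\sqrt{\beta(\beta+1)}\,\ell(s)$. Hence $\omega$ is regularly varying
with index $-\beta$. If $V\sim\xi\omega$, then $\ell(V(x))\sim\tau x$, where
$\beta(\beta+1)\tau^{2}=\xi^{1-\alpha}$. Since $\alpha\beta=\beta+2$, the
scaling limits of such a function $V$ satisfy
\begin{equation}\label{eq:power}
 h_{*}(r)=r^{\alpha},\qquad\phi(t)=(1+\tau t)^{-\beta},\qquad
 h_{*}(\phi)-\phi''=(1-\xi^{1-\alpha})\phi^{\alpha}.
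\end{equation}

We claim that if $u\asymp\omega$, then $u$ is an asymptotic solution. Take a
scaling limit of $u$, fix $t>-\kappa$ and a small $\delta>0$, and let
$x=x_{n}+t\ell_{n}$. By Lemma~\ref{lem:apriori} and \eqref{eq:Sbound},
\[
 S_{2s_{n}}(x)\le T(x-\delta\ell_{n})+u(\delta\ell_{n})\Fb(\kappa\ell_{n}).
\]
Here $\ell_{n}\asymp x_{n}$, so $u(\delta\ell_{n})=O(s_{n})$ and the last term
is $o(s_{n}/\ell_{n}^{2})=o(h(s_{n}))$. Thus
$\gamma(t)\le\Gamma(t)\le\gamma(t-\delta)$, and $\Gamma=\gamma$ at every
continuity point of $\gamma$. This proves the claim.

Suppose that $T/h(\omega)\to\zeta$, and let $\xi\ge1$ solve
$\xi^{\alpha}-\xi=\zeta$. By Proposition~\ref{prop:order}, $u\asymp\omega$, so
$u$ is an asymptotic solution. For $V=\min(1,\xi\omega)$ we have
$\gamma=\zeta\xi^{-\alpha}\phi^{\alpha}$, so by \eqref{eq:power} $V$ is an
asymptotic solution too. Proposition~\ref{prop:unique} gives
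$u\sim\xi\omega$.

Conversely, suppose that $u/\omega\to\xi<\infty$. Then $\xi\ge1$ by
Corollary~\ref{cor:lower}. By the claim and \eqref{eq:power}, every scaling
limit of $u$ has $\gamma=(1-\xi^{1-\alpha})\phi^{\alpha}$ almost everywhere.
Since $\gamma$ is monotone and $\phi$ is continuous, the identity holds at
$t=0$. Therefore $T/h(u)\to1-\xi^{1-\alpha}$, that is,
$T/h(\omega)\to\xi^{\alpha}-\xi$.

It remains to prove the local estimate. Since $M\in\G$, it suffices to do so
along sequences $x_{n}\to\infty$ in $\G$, and we may pass to subsequences. The
measures
\[
 \nu_{n}=(\ell_{n}/s_{n})\,\mu_{2s_{n}}(x_{n}+\cdot\,)
\]
are supported by $\G$, and by (P1) they give uniformly bounded mass to
intervals of length $1$. Let $\nu$ be a vague subsequential limit. Because
$k$ is continuous and $\sum_{j}\sup_{[j,j+1]}k<\infty$,
Proposition~\ref{prop:scaling}(b) gives, for every $z$,
\[
 k*\nu(z)=\lim k*\nu_{n}(z)=-\lim\psi_{n}'(z/\ell_{n})=-\phi'(0)=\beta\tau .
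\]
Differentiating twice, we get $F*\nu=\nu$. The Choquet--Deny theorem
\cite{cd} states that a bounded continuous function $g$ with $F*g=g$ is
invariant under translations by $\G$. Applied to the convolutions of $\nu$
with continuous functions of compact support, it shows that $\nu$ is a Haar
measure on $\G$. So $\nu(z,z+y]$ does not depend on $z\in\R$, and since
$\int k=1$, it equals $\int_{0}^{y}k*\nu=\beta\tau y$. Whether $\G$ is
discrete or equal to $\R$, it follows that $\nu_{n}(0,y]\to\beta\tau y$. On
$(x_{n},\infty)$ the measure $\mu_{2s_{n}}$ agrees with the law of $M$, and
$\ell_{n}\sim\tau x_{n}$. This is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma^{2}<\infty$ then $h(s)\sim\sigma^{2}s^{2}/2$, so
Proposition~\ref{prop:rv} applies with $\alpha=\beta=2$. In the original unit
of length, $\omega(x)\sim6\eta^{2}/(\sigma^{2}x^{2})$ and
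$h(\omega(x))\sim18\eta^{4}/(\sigma^{2}x^{4})$. Hence
$\zeta=\sigma^{2}\lambda/(18\eta^{4})$ and $\xi=(1+\sqrt{1+4\zeta})/2$, which
gives $6\eta^{2}\xi/\sigma^{2}=C_{\lambda}$.
\end{proof}

\section{Arbitrary Offspring Distributions}\label{sec:arbitrary}

\subsection{A truncated moment estimate}

In the rest of the paper the branching random walk is decoupled. Since
$\omega$ may decay faster than any power, Proposition~\ref{prop:order} no
longer gives a sharp upper bound. We use instead the convexity of
$\log\omega$ on $[0,\infty)$. Together with $\omega(0)=1$ it implies
\begin{equation}\label{eq:logconvex}
 \omega(r-z)\le\omega(r)/\omega(z)\quad\text{for}\;\;r,z\ge0 .
\end{equation}
(For $z>r$ the left side is $1$ and the inequality is trivial.)

\begin{lem}\label{lem:moment}
If \eqref{eq:light} holds, then for every $\theta\in(0,1)$,
\[
 E\bigl[1/\omega(\theta X);\,X>x\bigr]=o(x^{-2}).
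\]
\end{lem}

\begin{proof}
Fix $\theta'\in(\theta,1)$. For $y>0$ write $s=\omega(\theta y)$,
$s'=\omega(\theta'y)$ and $\ell'=\ell(s')$. By \eqref{eq:Rprime} and
\eqref{eq:hscale},
\[
 \frac{s'}{s}\le\exp\Bigl\{-\frac{(\theta'-\theta)y}{2\ell'}\Bigr\}
 \quad\text{and}\quad
 \frac{\ell'}{\ell(s)}\le\Bigl(\frac{s}{s'}\Bigr)^{1/2}.
\]
Since $z^{2}e^{-cz}$ and $z^{3}e^{-cz}$ are bounded for $z>0$, it follows that
\[
 \frac{h(s')}{s}=\frac{s'/s}{(\ell')^{2}}=O(y^{-2})\quad\text{and}\quad
 \frac{h(s')}{s\,\ell(s)}\le\frac{(s'/s)^{1/2}}{(\ell')^{3}}=O(y^{-3}).
\]
The function $g(y)=1/\omega(\theta y)$ has $0\le g'(y)\le1/(s\,\ell(s))$, by
\eqref{eq:Rprime}, and $\Fb(y)=o(h(s'))$ by hypothesis. Hence
\[
 E[g(X);\,X>x]=g(x)\Fb(x)+\int_{x}^{\infty}g'(y)\Fb(y)\,dy=o(x^{-2}).
 \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arbitrary}}

Assume \eqref{eq:light}. In view of Corollary~\ref{cor:lower}, relation
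\eqref{eq:quantile} will follow if $R(u(x))-\theta x$ is bounded below for
each $\theta\in(0,1)$. Suppose it is not. By minimizing this function over
$(-\infty,n]$ to within $1$, we find $x_{n}\to\infty$ such that
\begin{equation}\label{eq:min}
 R(u(x_{n}-y))\ge R(s_{n})-1-\theta y\quad\text{for all}\;\;y\ge0 .
\end{equation}
Pass to a scaling limit. Then $\chi(t)\ge\theta t$ for $-\kappa<t<0$.

On the other hand, \eqref{eq:Rell} and $\kappa\le1/4$ give
$R(s_{n})-1-\kappa\ell_{n}\ge R(2s_{n})$ for large $n$. By \eqref{eq:min} and
\eqref{eq:logconvex}, for all $y\ge0$,
\[
 u(x_{n}-\kappa\ell_{n}-y)\le\omega(R(2s_{n})-\theta y)
 \le2s_{n}/\omega(\theta y).
\]
Since $u(x_{n}-2\kappa\ell_{n})<2s_{n}$, inequality \eqref{eq:Sbound} with
$z=\infty$ and Lemma~\ref{lem:moment} give
\[
 S_{2s_{n}}(x_{n}-\kappa\ell_{n})
 \le2s_{n}E\bigl[1/\omega(\theta X);\,X>\kappa\ell_{n}\bigr]=o(h(s_{n})).
\]
Thus $\Gamma=0$ on $(-\kappa,\infty)$, and $\chi(t)=t$ by
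Proposition~\ref{prop:scaling}(c). This is a contradiction, because
$t<\theta t$ for $t<0$.

Conversely, assume \eqref{eq:quantile}, and suppose that \eqref{eq:light}
fails. By \eqref{eq:TF} there exist $\theta\in(0,1)$, $\delta>0$ and
$y_{n}\to\infty$ such that $T(y_{n})\ge\delta h(r_{n})$, where
$r_{n}=\omega(\theta y_{n})$. Fix $\theta'\in(\theta,1)$, set
$x_{n}=\theta'y_{n}$, and pass to a scaling limit. We have
\[
 R(s_{n})-R(r_{n})\sim(\theta'-\theta)y_{n},
\]
so $r_{n}>s_{n}$ for large $n$. By Lemma~\ref{lem:apriori},
$\delta h(r_{n})\le T(x_{n})\le Ch(s_{n})$, and therefore $r_{n}=O(s_{n})$.
Now \eqref{eq:Rprime} gives $R(s_{n})-R(r_{n})=O(\ell_{n})$. Since also
$\ell_{n}=O(x_{n})$, we conclude that $\ell_{n}\asymp y_{n}$. Consequently
\eqref{eq:quantile} implies $\chi(t)=t$ for $t\ge0$, and so $\Gamma=0$ on
$(0,\infty)$. But for small $t>0$ we have $x_{n}+t\ell_{n}\le y_{n}$, whence
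$\Gamma(t)\ge\gamma(t)\ge\delta$. This contradiction proves \eqref{eq:light}.

Finally, under \eqref{eq:index} the numbers $\ell(K^{j}s)$ decrease
geometrically in $j$ as long as $K^{j}s$ is small. So \eqref{eq:Rprime} and
\eqref{eq:Rell} give $R(s)\asymp\ell(s)$ as $s\to0$. Hence
$-\omega'(x)/\omega(x)\asymp1/x$ and
$h(\omega(\theta x))\asymp\omega(x)/x^{2}$. The first of these relations shows
that \eqref{eq:quantile} is equivalent to $u\sim\omega$, and the second that
\eqref{eq:light} is equivalent to $\Fb(x)=o(\omega(x)/x^{2})$. \qed

\section{Irregular Step Distributions}\label{sec:forced}

\subsection{The forced equation}

We first check that the results of section~\ref{sec:main} apply to $U$.

\begin{lem}\label{lem:U}
The function $U$ exists and is unique. It is admissible, with $w_{s}=U_{s}$
and $S_{s}=T$, and is therefore an asymptotic solution.
\end{lem}

\begin{proof}
The function $Q(s)=s-h(s)$ is increasing and concave, with $Q(0)=0$ and
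$Q(1)=1-p_{0}$. Equation \eqref{eq:forced} reads $U-U''=Q(U)+T$. For bounded
$U$ with $U(x_{0})=1$ it is equivalent to
\[
 U(x)=e^{x_{0}-x}+\frac12\int_{x_{0}}^{\infty}
 \bigl(e^{-|x-y|}-e^{2x_{0}-x-y}\bigr)\bigl(Q(U(y))+T(y)\bigr)\,dy,
 \qquad x\ge x_{0}.
\]
The kernel is nonnegative with total mass $1-e^{x_{0}-x}$, and $Q+T\le1$. So
the right side is an order-preserving map on functions with values in
$[0,1]$, and its iterates, started from $1$, decrease to a positive solution.

Let $U$ and $\tilde U$ be solutions, let $a\ge0$, and put
$Z=\tilde U(\cdot+a)-U$ and $m=\sup Z^{+}$. Then $Z(x_{0})\le0$, and
$Z-Z''\le Q(m)$ on $(x_{0},\infty)$, because $Q$ is subadditive and $T$ is
non-increasing. The same integral representation gives $m\le Q(m)$, so $m=0$.
This proves uniqueness and monotonicity. Since $U''\to h(U(\infty))$ and $U$
is bounded, $U(\infty)=0$.

Properties (P2)--(P4) are immediate. On $\{U<s\}$ we have $U''\le h(s)$, and
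Taylor's formula gives $-U'\le3s/(2\ell(s))$ there, as in the proof of
Proposition~\ref{prop:smooth}. This yields (P1).
\end{proof}

By continuity and Lemma~\ref{lem:apriori}, for large $x$,
\begin{equation}\label{eq:d}
 U(x-d(x))=2U(x)\quad\text{and}\quad d(x)\ge2\kappa\ell(U(x)).
\end{equation}

\begin{lem}\label{lem:twojump}
Suppose that there is a function $\Delta=\Delta(x)>0$ such that
$u(x-\Delta)=O(u(x))$ and
\[
 E\bigl[u(x-X);\,\Delta<X\le x-\Delta\bigr]=o\bigl(h(u(x))\bigr)
 \quad\text{as}\;\;x\to\infty .
\]
Then $u$ is an asymptotic solution.
\end{lem}

\begin{proof}
Take a scaling limit of $u$, fix $t>-\kappa$ and $K>0$, and let
$x=x_{n}+t\ell_{n}$. Apply \eqref{eq:Sbound} with $y=\kappa\ell_{n}$ and
$z=x-K$, and split the expectation at $\Delta$ and $x-\Delta$:
\begin{align*}
 S_{2s_{n}}(x)\le T(x-K)&+u(x-\Delta)\Fb(\kappa\ell_{n})\\
 &+E\bigl[u(x-X);\,\Delta<X\le x-\Delta\bigr]+u(K)\Fb(x-\Delta).
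\end{align*}
The second and third terms are $o(h(s_{n}))$. Since $u(x-\Delta)=O(s_{n})$, we
have $x-\Delta\to\infty$, and then \eqref{eq:TF} and Lemma~\ref{lem:apriori}
give $\Fb(x-\Delta)\le Ch(s_{n})$. Therefore
$\Gamma(t)\le\gamma(t')+Cu(K)$ for every $t'\in(-\kappa,t)$, with $C$
independent of $K$. Letting $K\to\infty$ shows that $\Gamma=\gamma$ at every
continuity point of $\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forced}}

\emph{Part (a).} By Proposition~\ref{prop:order}, $u\asymp U$ and $u$ is
doubling. Lemma~\ref{lem:twojump} applies with $\Delta=x/2$, and
Proposition~\ref{prop:unique} gives $u\sim U$.

\medskip\noindent
\emph{Part (b), sufficiency.} Assume \eqref{eq:index} and \eqref{eq:twojump}.
It is enough to show that $u\asymp U$, for then Lemma~\ref{lem:twojump}
applies with $\Delta=d$, and Proposition~\ref{prop:unique} finishes the proof.

Let $(V,G)$ be either $(u,U)$ or $(U,u)$, and suppose that $V/G$ is unbounded.
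Choose $x_{n}$ as in \eqref{eq:record}; the inequality $V\le2\rho_{n}G$ then
holds on $(-\infty,x_{n}]$. Put
\[
 s_{n}=V(x_{n}),\qquad r_{n}=G(x_{n}),\qquad d_{n}=\kappa\ell(r_{n}),\qquad
 x=x_{n}-d_{n}.
\]
Since $s_{n}/r_{n}\to\infty$, condition \eqref{eq:index} implies
$H(r_{n})=o(H(s_{n}))$. Hence $d_{n}/\ell(s_{n})\to\infty$ and
$\rho_{n}h(r_{n})=o(h(s_{n}))$. Lemma~\ref{lem:apriori}, applied to $G$, gives
$G(x_{n}-2d_{n})<2r_{n}$, and so $V(x_{n}-2d_{n})<4s_{n}$. We will therefore
contradict Lemma~\ref{lem:plateau} if we show that the forcing term of $V$
satisfies
\begin{equation}\label{eq:goal}
 S_{4s_{n}}(x)=O(\rho_{n}h(r_{n})).
\end{equation}
If $V=U$, the left side is $T(x)$, which is $O(h(r_{n}))$ by
Lemma~\ref{lem:apriori}. If $V=u$, then by \eqref{eq:Sbound} and
\eqref{eq:twojump},
\begin{align*}
 S_{4s_{n}}(x)&\le2\rho_{n}E\bigl[U(x-X);\,X>d_{n}\bigr]\\
 &\le2\rho_{n}\Bigl\{2U(x)\Fb(d_{n})+o\bigl(h(U(x))\bigr)+\Fb(x-d(x))\Bigr\}.
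\end{align*}
Here $U(x)<2r_{n}$, so the first two terms in braces are $o(h(r_{n}))$. The
third is $O(h(r_{n}))$ by \eqref{eq:TF}, \eqref{eq:d} and
Lemma~\ref{lem:apriori}. This proves \eqref{eq:goal}.

\medskip\noindent
\emph{Part (b), necessity.} Assume that $u\sim U$. Given $x_{n}\to\infty$,
pass to a subsequence along which both functions have scaling limits. These
have the same $h_{*}$ and $\phi$, and the same $\gamma$ almost everywhere.
Comparing the two equations \eqref{eq:limitode}, we see that $\Gamma=\gamma$
almost everywhere in the scaling limit of $u$. Choose $t\in(-\kappa,0)$ with
$\Gamma(t)=\gamma(t)$, and put $x=x_{n}+t\ell_{n}$. Then
$S_{2s_{n}}(x)-T(x)=o(h(s_{n}))$.

Let $d=d(x_{n})$ and $J=(d,x_{n}-d]$, and let $\Omega$ be the event that
$N\ge1$ and every $X_{i}\le x$. In the definition of $S_{2s_{n}}(x)$ we have
$B=1$ if some $X_{i}>x$, while on $\Omega$ we have $B\ge0$ and
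$B\ge b_{1}\ge u(x_{n}-X_{1})-2s_{n}$. Therefore
\begin{align*}
 S_{2s_{n}}(x)-T(x)
 &\ge E\bigl[u(x_{n}-X_{1});\,\Omega,\;X_{1}\in J\bigr]-2s_{n}\Fb(d)\\
 &\ge(1-p_{0})E\bigl[u(x_{n}-X);\,X\in J\bigr]-u(d)T(x)-2s_{n}\Fb(d).
\end{align*}
By \eqref{eq:d}, $d\ge\kappa\ell_{n}$ for large $n$, and
$T(x)=O(h(s_{n}))$. So the last two terms are $o(h(s_{n}))$, and hence so is
$E[u(x_{n}-X);\,X\in J]$. Since $u\sim U$ and $x_{n}-X\ge d\to\infty$ for
$X\in J$, this is \eqref{eq:twojump} along the subsequence. The original
sequence was arbitrary, so \eqref{eq:twojump} holds. \qed

\begin{remark}
Suppose that $T$ is regularly varying and $h(\omega)=o(T)$, and define $G$ by
$h(G)=\min(T,p_{0})$. Then $G$ is doubling and $\omega=o(G)$, so
$\ell(G(x))=o(x)$ by \eqref{eq:Rell}. Every scaling limit of $G$ thus has
$\phi=\gamma=1$, and $G$ is an asymptotic solution. The proof of part (a) then
gives $h(P\{M>x\})\sim T(x)$. This is the regime of one long jump studied in
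\cite{maillard}, here for an arbitrary critical offspring distribution.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:83}}

Let $\beta=2/(\alpha-1)$. The hypothesis on $h$ implies \eqref{eq:index},
$\omega(x)\asymp x^{-\beta}$ and $h(s)\asymp\ell(s)^{-\alpha\beta}$. The
exponent $q$ satisfies
\[
 q+q/\alpha=\alpha\beta,\qquad q/\alpha<\beta,\qquad q>2 .
\]
Assume that $\Fb(x)=o(x^{-q})$. Proposition~\ref{prop:order}, with
$G(x)=(1+x)^{-q/\alpha}$, gives $U(x)=O(x^{-q/\alpha})$. Write
$\ell=\ell(U(x))$ and $d=d(x)$. Both $d$ and $x/2$ are at least $\kappa\ell$,
by \eqref{eq:d} and Lemma~\ref{lem:apriori}. Splitting at $X=x/2$, we bound
the left side of \eqref{eq:twojump} by
\[
 U(x/2)\Fb(d)+U(d)\Fb(x/2)=o(\ell^{-q-q/\alpha})=o\bigl(h(U(x))\bigr).
\]
Theorem~\ref{thm:forced}(b) now gives $u\sim U$.

For the counterexample, let $F$ have mass $y_{j}^{-q}$ at $y_{j}=2^{2^{j}}$
for each $j\ge1$, mass $\sum_{j}y_{j}^{1-q}$ at $-1$, and its remaining mass
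at $0$. Since $q>2$, this is a probability distribution satisfying (B), and
$\Fb(x)=O(x^{-q})$. Let $y=y_{j}$ be large, and put $x=3y/2$ and $s=U(x)$.

We claim that $s=O(y^{-\beta})$. This is clear if $h(s)\le2\Fb(y)$, because
$\Fb(y)=O(y^{-2q})$ and $2q>\alpha\beta$. Otherwise $U''\ge h(U)/2$ on
$[y,x]$, so $(U')^{2}-\Psi(U)$ is non-increasing there. Then
$(U')^{2}\ge\Psi(U)-\Psi(s)$ on $[y,x]$, and
\[
 \frac{y}{2}\le\int_{s}^{1}\frac{dr}{\sqrt{\Psi(r)-\Psi(s)}}
 \le C\int_{s}^{\infty}\frac{dr}{\sqrt{r^{\alpha+1}-s^{\alpha+1}}}
 =O(s^{-1/\beta}),
\]
which proves the claim.

On the other hand, $T(z)\ge(1-p_{0})y^{-q}$ for $z<y$. By
Lemma~\ref{lem:apriori} and continuity, $U(y)\ge cy^{-q/\alpha}$, and this
exceeds $2s$ for large $j$. Thus $d(x)<y/2$, and the atom $y$ lies in
$(d(x),x-d(x)]$. The left side of \eqref{eq:twojump} is therefore at least
\[
 y^{-q}U(y/2)\ge cy^{-q-q/\alpha}=cy^{-\alpha\beta},
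\]
while $h(U(x))=O(y^{-\alpha\beta})$. So \eqref{eq:twojump} fails, and by
Theorem~\ref{thm:forced}(b) the ratio $u/U$ does not tend to $1$. \qed

\end{document}
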